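\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\title{The local Gromov-Witten theory of curves\\ from one differential equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\GW}{\mathsf{GW}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\Sh}{\mathsf{S}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\sch}{\mathsf{s}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\ct}{\operatorname{ct}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}
\maketitle

\begin{abstract}
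A short proof is given of Bryan and Pandharipande's solution of the
local Gromov-Witten theory of curves, in every degree, genus, and level,
and with arbitrary relative conditions. Degeneration reduces the theory
to two sequences of series, which earlier proofs evaluate by separate
geometric calculations. We obtain both from the differential equation
of the equivariant tube and an identity of Euler. No evaluation of a
Hodge integral is used as input.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Local Gromov-Witten theory}

Let $L_1$ and $L_2$ be line bundles of degrees $k_1$ and $k_2$ on a
nonsingular projective curve $X$ of genus $g$. A 2-dimensional torus
scales the summands of the threefold $L_1\oplus L_2$ with weights $t_1$
and $t_2$. The degree $d$ residue invariants, relative to $r$ fibers
with ramification profiles $\mu^1,\dots,\mu^r\vdash d$, form a series
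\[
\GW(g\,|\,k_1,k_2)_{\mu^1\dots\mu^r}\in K=\Q(t_1,t_2)((u)).
\]
The pair $(k_1,k_2)$ is the \emph{level}. The main result of Bryan and
Pandharipande \cite{BP}, completed in an appendix with Faber and
Okounkov, is the determination of all of these series.

\subsection{Earlier calculations}

Beyond the gluing formalism, the proof in \cite{BP} rests on two
evaluations.
\begin{enumerate}
\item[(i)] The Calabi-Yau cap $\GW(0\,|\,{-1},0)_\mu$ is taken from
\cite{BP1}, where it is computed by localization on spaces of relative
stable maps.
\item[(ii)] The series $\GW(0\,|\,0,0)_{(d),(d),(1^{d-2}2)}$ is reduced to
$d=2$ by Looijenga's Fourier-Mukai argument \cite{Lo}. The case $d=2$
follows from a Hodge integral over the hyperelliptic locus \cite{FP2}.
\end{enumerate}
We know of two other derivations of (ii). Bertram, Cavalieri, and Todorov
\cite{BCT} combine a localization calculation on admissible covers with
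two earlier ones \cite{C1,C2} and the formula for one-part Hurwitz
numbers. Janda, Pandharipande, Pixton, and Zvonkine
\cite[Proposition 9]{JPPZ} give a short deduction from Hain's formula
for the double ramification cycle and known Hodge integrals. In either
approach, the cap requires a calculation of its own.

The proof below uses none of these results. It replaces (i) and (ii) by
a single argument in linear algebra.

\subsection{Results}

Let $H$ be the degree $d$ part of $K[p_1,p_2,\dots]$, where
$\deg p_n=n$. For a partition $\mu$ of length $l(\mu)$, let
\[
p_\mu=\prod_j p_{\mu_j},\qquad
\zz(\mu)=|\mathrm{Aut}(\mu)|\prod_j\mu_j,\qquad
v_\mu=\frac{p_\mu}{\zz(\mu)(t_1t_2)^{l(\mu)}}.
\]
Define a symmetric bilinear form on $H$ by
$\langle p_\mu,v_\nu\rangle=\delta_{\mu\nu}$. We write $\one=v_{(1^d)}$
and $v_2=v_{(1^{d-2}2)}$, with $v_2=0$ if $d=1$. Let
$\partial_n=n\,\partial/\partial p_n$. The cut and join operators are
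\[
\Delta=\frac12\sum_{m,n>0}p_mp_n\partial_{m+n},\qquad
J=\frac12\sum_{m,n>0}p_{m+n}\partial_m\partial_n .
\]
Define an operator $\DD$ and a vector $C_1$ by
\begin{align*}
\DD&=\frac{t_1+t_2}{2}\sum_{n>0}
\Big(n\cot\frac{nu}{2}-\cot\frac u2\Big)p_n\partial_n+\Delta+t_1t_2J,\\
C_1&=\sum_{\mu\vdash d}\frac{p_\mu}{\zz(\mu)}
\prod_j\frac{(-1)^{\mu_j-1}}{2t_2\sin(\mu_ju/2)} .
\end{align*}
Let $C_2$ be the vector $C_1$ with $t_1$ in place of $t_2$.

\begin{theorem}[Bryan-Pandharipande]\label{main}
There is a commutative $K$-algebra structure $*$ on $H$, with unit
$\one$, which has the following properties.
\begin{enumerate}
\item[(a)] Multiplication by $v_2$ is $\DD$, and the vectors $\DD^n\one$
for $0\le n<\dim H$ form a basis. The product is therefore determined by
the rule $(P(\DD)\one)*v=P(\DD)v$ for polynomials $P$.
\item[(b)] The elements $C_1$ and $C_2$ are invertible. With
$G=\sum_\mu p_\mu*v_\mu$,
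\[
\GW(g\,|\,k_1,k_2)_{\mu^1\dots\mu^r}=
\big\langle\one,\ G^g*C_1^{-k_1}*C_2^{-k_2}*v_{\mu^1}*\dots*v_{\mu^r}
\big\rangle
\]
for all $g,r\ge0$, all levels, and all partitions $\mu^j$ of $d$.
\end{enumerate}
\end{theorem}

Theorem \ref{main} contains the cap formula, the evaluation
\begin{equation}\label{dd2}
\GW(0\,|\,0,0)_{(d),(d),(1^{d-2}2)}=
\frac{t_1+t_2}{2t_1t_2}\Big(d\cot\frac{du}2-\cot\frac u2\Big),
\end{equation}
and the reconstruction of the pair of pants. These are Lemma 6.3 and
Theorems 6.5 and 6.6 of \cite{BP}, where \eqref{dd2} is normalized by a
factor of $-i$. Rationality in $q=-e^{iu}$ and the closed formula for
$t_1+t_2=0$ are deduced in Section \ref{cors}.

\subsection{Method}

Dimension counts give the cap and the operator $\DD$ up to unknown
series $\gamma_n(u)$ and $a_n(u)$. Let $\C^*$ rotate $\PP^1$ with weight
$s$. The relation $[0]-[\infty]=s$ yields a differential equation for
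the level $(-1,0)$ tube. We take its linear term in $s$, set
$t_1+t_2=0$, and pair with the complete and elementary symmetric
functions $\hh_d$ and $\ee_d$. The $a_n$ enter the two resulting scalar
equations in the same way. The difference of the equations is therefore
a condition on the cap alone,
\[
\hh_d=e^{i\binom d2u}\,\ee_d\qquad\text{at}\quad p_n=i\gamma_n,
\]
which is solved by Euler's identity. Either equation then gives the
$a_n$.

The argument leaves one series, $\gamma_1$, undetermined. That series
cancels from $\DD$, so the level $(0,0)$ theory, including \eqref{dd2},
is solved without a localization calculation. We fix $\gamma_1$ in
Section \ref{degone} by a scaling property which requires only a
one-edge localization on ordinary stable maps.

\subsection{Attribution}

The gluing formalism, the dimension counts, and the triangularity of
$\DD$ at $t_2=0$ come from \cite{BP1,BP}, as do the ideas of Section
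\ref{cors}. We reprove what we need. The equivariant tube is a shift
operator in the sense of \cite{Se} and \cite[Section 8]{MO}. Its
differential equation appears in Okounkov and Pandharipande
\cite[Section 3.1]{OP2}, where it is obtained by localization, with
$\DD$ already known. Calculation to first order in $t_1+t_2$ is a
technique of \cite{OP1}. The scaling property is due to Faber and
Pandharipande \cite{FP1}. The new point is that the differential
equation can be proven first, and that it then determines its own
coefficients.

\section{The residue theory}

\subsection{Relative invariants}

Fix distinct points $x_1,\dots,x_r\in X$, and write
$\bmu=(\mu^1,\dots,\mu^r)$. Let $\Mb^\bullet_h(X,\bmu)$ be Li's space of
degree $d$ relative stable maps \cite{Li1} with profile $\mu^j$ over
$x_j$. The domains have arithmetic genus $h$ and may be disconnected,
but no connected component is contracted. The points over the $x_j$ are
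unlabeled. The virtual dimension is
\[
b=2h-2+d(2-2g)-\delta,\qquad \delta=\sum_j\big(d-l(\mu^j)\big).
\]
Let $\pi$ be the projection from the universal curve, and let $f$ be the
universal map followed by the contraction of the expanded target to
$X$. The series of \cite{BP} is
\[
\GW(g\,|\,k_1,k_2)_{\bmu}=u^{d(k_1+k_2)}\sum_hu^b
\int_{[\Mb^\bullet_h(X,\bmu)]^{vir}}I,
\]
where $I=e\big({-R^\bullet\pi_*f^*(L_1\oplus L_2)}\big)$ is the
equivariant Euler class. By deformation invariance, the series depends
only on the data displayed and is symmetric in the $\mu^j$. Its
coefficients are Laurent polynomials in $t_1,t_2$, homogeneous of degree
$d(2g-2-k_1-k_2)+\delta$.

\subsection{Foundations}

We use three general facts.

\medskip\noindent
\emph{The degeneration formula} \cite{Li2}. Let $W$ be a nonsingular
surface fibered in $r$-pointed curves, with general fiber $X$ and a
special fiber with one node. Let $\widetilde X$ be the normalization of
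the special fiber, with the two preimages of the node as further
relative points. For a cohomology class $\alpha$ on the stack of
relative maps to the fibers of $W$,
\begin{equation}\label{degen}
\int_{[\Mb^\bullet(X,\bmu)]^{vir}}\alpha=
\sum_{\nu\vdash d}\zz(\nu)
\int_{[\Mb^\bullet(\widetilde X,\bmu,\nu,\nu)]^{vir}}\alpha
\end{equation}
in each virtual dimension. On the right, $\alpha$ is pulled back by
gluing. If $\widetilde X$ has two components, the moduli space on the
right is the product of their moduli spaces. For the nonseparating case,
see also \cite[Appendix A]{BP1}. The formula holds equivariantly for a
torus acting on $W$ over the base, the form in which it is used in
\cite{MOOP}.

\medskip\noindent
\emph{The product rule} \cite{Li2,AF}. If the components of a
disconnected domain are labeled, the integral of a product of classes
attached to the components is the product of the connected integrals.
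Disconnected series are thus exponentials of connected series.

\medskip\noindent
\emph{Mumford's relation} \cite{Mu}. Let $\lambda_j$ be the Chern
classes of the Hodge bundle in genus $h$, and let
$\Lambda(t)=\sum_j(-1)^j\lambda_jt^{h-j}$. Then
$\Lambda(t)\Lambda(-t)=(-t^2)^h$. In particular, $\lambda_h^2=0$ for
$h>0$. The $\lambda_j$ are pulled back from the moduli of curves, so the
relation also holds equivariantly on spaces of maps.

\subsection{A divisor class}

Let $\omega^{\log}$ be the dualizing sheaf of $\pi$ twisted by the
reduced divisor of relative points. For a divisor class $\xi$ on $X$,
define
\[
B(\xi)=\pi_*\big(c_1(\omega^{\log})\,f^*\xi\big).
\]
Insertion of $B(\xi)$ is the descendent insertion $\tau_1(\xi)$. The
class $B(\xi)$ is a sum over the connected components of the domain.

The \emph{cap} is $\PP^1$ relative to $\infty$, and the \emph{tube} is
$\PP^1$ relative to $0$ and $\infty$. Let $\C^*$ act on the tube with
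tangent weights $s$ at $0$ and $-s$ at $\infty$. We call this action the
\emph{rotation}. In equivariant cohomology, $[0]-[\infty]=s$. For the
tube with profiles $\mu$ and $\nu$, the virtual dimension
\[
b=2h-2+l(\mu)+l(\nu)
\]
equals the degree of $\omega^{\log}$ on the fibers of $\pi$. Hence
\begin{equation}\label{dilaton}
B([0])-B([\infty])=sb .
\end{equation}

\section{Gluing formulas}

\subsection{The integrands}

Suppose $L_1$ and $L_2$ extend over the family $W$, with weights $w_1$
and $w_2$ at the node. In the term $\nu$ of \eqref{degen}, the domain is
glued at $l(\nu)$ points. By the normalization sequence, gluing adds to
$-R^\bullet\pi_*f^*L_j$ a trivial bundle of rank $l(\nu)$ and weight
$w_j$. The integrals of $I$ therefore glue with the coefficient
\begin{equation}\label{coef}
\zz(\nu)(w_1w_2)^{l(\nu)} .
\end{equation}
The powers of $u$ match, since $b$, $k_1$, and $k_2$ are additive.

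The sheaf $\omega^{\log}$ of a glued domain pulls back to the sheaf
$\omega^{\log}$ of the pieces. So, for a divisor class $\xi$ on $W$, the
class $B(\xi)$ pulls back to the sum of the corresponding classes for
the components of $\widetilde X$.

Let $Z_{\mu\nu}$ be a collection of tube series, with $\mu$ over $0$ and
$\nu$ over $\infty$. Let $w_1,w_2$ be the weights of $L_1,L_2$ at
$\infty$. The \emph{operator} of $Z$ is
\[
p_\nu\mapsto\zz(\nu)(w_1w_2)^{l(\nu)}\sum_\mu Z_{\mu\nu}\,p_\mu .
\]
By \eqref{coef}, gluing of tubes is composition of operators. If a
connected tube has series $Z_{\mu\nu}$, its union with identity tubes
acts by $Z_{\mu\nu}\,p_\mu\prod_j(w_1w_2\,\partial_{\nu_j})$.

\subsection{The level $(0,0)$ tube and cap}\label{dimension}

Let $L_1$ and $L_2$ be trivial. For connected domains,
\[
I=\frac{\Lambda(t_1)\Lambda(t_2)}{t_1t_2}.
\]
If $h>0$, the Hodge classes in $I$ have degree at most $2h-1$ by
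Mumford's relation. The term of degree $2h-1$ is
\begin{equation}\label{top}
-\frac{t_1+t_2}{t_1t_2}\,\lambda_h\lambda_{h-1}.
\end{equation}
The moduli spaces are proper. Hence a rotation equivariant class of
degree less than $b$ integrates to zero, and a class of degree $b$ has
the same integral as without the rotation.

\begin{lemma}\label{tube}
The operator of the level $(0,0)$ tube is the identity, with or without
the rotation. The level $(0,0)$ cap is
$\GW(0\,|\,0,0)_\mu=\langle\one,v_\mu\rangle$.
\end{lemma}

\begin{proof}
For connected domains, $b=2h-2+l(\mu)+l(\nu)$ on the tube and
$b=2h-2+d+l(\mu)$ on the cap. In both cases $b\ge2h$, so only $h=b=0$
contributes. On the tube, the maps are $z\mapsto z^n$, with contribution
$1/(nt_1t_2)$. On the cap, the only map is the isomorphism, with
contribution $1/(t_1t_2)$. Now apply the product rule.
\end{proof}

\subsection{TQFT formulation}

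Define a commutative product on $H$ by
\[
\langle v_\mu*v_\nu,v_\rho\rangle=\GW(0\,|\,0,0)_{\mu\nu\rho}.
\]
Multiplication operators are self-adjoint. By \eqref{coef}, gluing is
contraction with $\sum_\nu p_\nu\otimes v_\nu$, the inverse of the
bilinear form. The degenerations of a 4-pointed line show that $*$ is
associative. Gluing the cap to a 3-pointed line gives the tube, so
$\one$ is the unit by Lemma \ref{tube}. Let
\[
A_1=\sum_\mu\GW(0\,|\,{-1},0)_\mu\,p_\mu,\qquad
A_2=\sum_\mu\GW(0\,|\,0,-1)_\mu\,p_\mu .
\]
Levels add under gluing, so the caps of levels $(1,0)$ and $(0,1)$ are
inverse to $A_1$ and $A_2$. A nonseparating node inserts the element
$G$. Decomposing $X$ into 3-pointed lines and caps, we find
\begin{equation}\label{tqft}
\GW(g\,|\,k_1,k_2)_{\bmu}=
\big\langle\one,\ G^g*A_1^{-k_1}*A_2^{-k_2}*v_{\mu^1}*\dots*v_{\mu^r}
\big\rangle .
\end{equation}
It remains to prove part (a) of Theorem \ref{main} for this product and
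to show that $A_1=C_1$. The equality $A_2=C_2$ then follows by symmetry.

\section{The differential equation}

\subsection{The Calabi-Yau cap}

\begin{lemma}\label{cap}
There are series $\gamma_n\in u^{-1}\Q[[u^2]]$, independent of $d$, with
$\gamma_1=u^{-1}+O(u)$ and
\[
A_1=\sum_{\mu\vdash d}\frac{p_\mu}{\zz(\mu)}\prod_j\frac{\gamma_{\mu_j}}{t_2}.
\]
\end{lemma}

\begin{proof}
Consider connected domains of degree $n$. The class $t_2I$ is the Euler
class of the vector bundle $R^1\pi_*f^*(\OO(-1)\oplus\OO)$, which has
rank $2h-1+n$. Since $b=2h-2+n+l(\mu)$, its integral vanishes unless
$\mu=(n)$, and is then a rational number. The accompanying power of $u$
is $u^{b-n}=u^{2h-1}$. Write the connected series as $\gamma_n/(nt_2)$
and exponentiate. The leading term of $\gamma_1$ comes from the
isomorphism.
\end{proof}

\subsection{The operator $\MM$}

Let $\MM(t_1,t_2)$ be the operator of the rotation equivariant series
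\[
\sum_hu^{b-1}\int_{[\Mb^\bullet_h(\PP^1,\mu,\nu)]^{vir}}I\cdot B([0])
\]
for trivial bundles of weights $t_1$ and $t_2$.

\begin{lemma}\label{shape}
There are series $a_n\in u\,\Q[[u^2]]$, independent of $d$, with
\begin{equation}\label{M}
\MM=(t_1+t_2)\sum_{n>0}a_n\,p_n\partial_n+\Delta+t_1t_2J.
\end{equation}
In particular, $\MM$ is independent of $s$. The insertion $B([\infty])$
gives the same operator. Multiplication by $v_2$ is
$\MM-(t_1+t_2)\,d\,a_1$.
\end{lemma}

\begin{proof}
By Lemma \ref{tube}, the components of the domain which do not carry $B$
act as the identity. By the degree bounds of Section \ref{dimension},
there are three possibilities for the component which carries $B$.

If $h=b=0$, the invariant form $dz/z$ trivializes $\omega^{\log}$, so
$B=0$.

If $h>0$, then $b=2h$ and both profiles are $(n)$. Only the term
\eqref{top} contributes. The connected series has the form
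$\frac{t_1+t_2}{t_1t_2}a_n(u)$, which gives the first term of \eqref{M}.

If $h=0$ and $b=1$, the profiles are $(m,n)$ and $(m+n)$. By symmetry,
we may place the first over $0$. Label the relative points. The maps
with unexpanded target are
\[
f=c\,z^m(z-1)^n,\qquad c\in\C^*,
\]
and are unobstructed and without automorphisms. The remaining maps are
\'etale over $1\in\PP^1$. On the divisor $f=1$ of the universal curve,
$df$ is a section of $\omega^{\log}$ with a single, simple zero, at
$z=m/(m+n)$. So $B$ has integral $1$. Without labels, the connected
series is $1/(t_1t_2\,|\mathrm{Aut}(m,n)|)$. These components give
$\Delta+t_1t_2J$.

In the last two cases, the integrand has degree exactly $b$. The
integrals are therefore nonequivariant and do not distinguish $[0]$ from
$[\infty]$.

For the final claim, forget the rotation. Degenerate the tube to a
3-pointed line glued to a cap, and let the point class specialize to the
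cap. The gluing formula shows that $\MM$ is multiplication by an element
of $H$. By \eqref{M}, the element is
$\MM\one=(t_1+t_2)\,d\,a_1\one+v_2$.
\end{proof}

\subsection{The shift operator}

On the tube, let $L_1=\OO(-1)$ have weights $t_1$ at $0$ and $t_1+s$ at
$\infty$. Let $L_2$ be trivial of weight $t_2$. Let $\Sh$ be the
operator of the rotation equivariant series $\sum_hu^b\int I$.

Up to a power of $t_2$, the class $I$ is the Euler class of a vector
bundle. The matrix of $\Sh$ in the basis $p_\mu$ therefore has entries
in $\Q[t_1,t_2^{\pm1},s][[u]]$, and we may expand
\[
\Sh=\Sh_0+s\,\Sh_1+\cdots .
\]
By \eqref{tqft}, $\Sh_0$ is multiplication by $u^dA_1$. A prime will
denote $d/du$.

\begin{proposition}\label{shift}
The operator $\Sh$ satisfies
\[
s\,\Sh'=\MM(t_1,t_2)\,\Sh-\Sh\,\MM(t_1+s,t_2).
\]
\end{proposition}

\begin{proof}
By \eqref{dilaton}, $s\,\Sh'$ is the operator of
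\[
\sum_hu^{b-1}\int I\cdot B([0])\ -\ \sum_hu^{b-1}\int I\cdot B([\infty]).
\]
Let $W$ be the blow-up of $\PP^1\times\mathbb{A}^1$ at $(0,0)$. The
rotation lifts to $W$. Pull back $L_1$ and $L_2$ from $\PP^1$, and take
the proper transforms of $0\times\mathbb{A}^1$ and
$\infty\times\mathbb{A}^1$ as relative sections. The class of the first
section extends $[0]$.

The special fiber consists of two tubes. The exceptional tube carries
the class $[0]$ and trivial bundles of weights $t_1,t_2$. Its point
$\infty$ is glued to the point $0$ of the original tube, on which the
extended class vanishes. By the gluing formula, the first sum has
operator $\MM(t_1,t_2)\,\Sh$.

For the second sum, blow up $(\infty,0)$ instead. The exceptional tube
is now attached at the other end, and its bundles have weights $t_1+s$
and $t_2$. The operator is $\Sh\,\MM(t_1+s,t_2)$.
\end{proof}

We need only the coefficient of $s$ in Proposition \ref{shift}. By
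\eqref{M}, it is
\begin{equation}\label{linear}
\Sh_0'=[\MM,\Sh_1]-\Sh_0\Big(\sum_{n>0}a_n\,p_n\partial_n+t_2J\Big).
\end{equation}

\section{Solving the theory}

\subsection{Overview}

The unknown series $\gamma_n$ and $a_n$ do not depend on $t_1$ and
$t_2$. We may therefore find them from \eqref{linear} after the
specialization
\begin{equation}\label{special}
t_1=i,\qquad t_2=-i,
\end{equation}
which is in force in Sections \ref{symm} and \ref{solve}. Then $H$ is
the space of symmetric functions of degree $d$ over $\C((u))$ with its
usual bilinear form, $\partial_n$ is adjoint to $p_n$, and
$\MM=\Delta+J$.

\subsection{Symmetric functions}\label{symm}

We recall three classical facts.
\begin{enumerate}
\item[(S1)] The Schur functions $\sch_\rho$ are an orthonormal
eigenbasis of $\Delta+J$. The eigenvalue $\ct(\rho)$ is the sum, over
the boxes of $\rho$, of the column index minus the row index. See
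\cite{Go} and \cite[I.7, Example 7]{Mac}. The extreme eigenvalues
$\pm\binom d2$ are simple, with eigenvectors $\hh_d=\sch_{(d)}$ and
$\ee_d=\sch_{(1^d)}$.
\item[(S2)] We have $\hh_d=\sum_\mu p_\mu/\zz(\mu)$ and
$\ee_d=\sum_\mu(-1)^{d-l(\mu)}p_\mu/\zz(\mu)$, see \cite[I.2]{Mac}.
Hence $\partial_n\hh_d=\hh_{d-n}$ and
$\partial_n\ee_d=(-1)^{n-1}\ee_{d-n}$.
\item[(S3)] Under the substitution $p_n=x^n/(1-w^n)$,
\[
\hh_d=\prod_{n=1}^d\frac{x}{1-w^n},\qquad \ee_d=w^{\binom d2}\,\hh_d
\]
as rational functions of $x$ and $w$. This is Euler's identity
\cite[I.2, Example 4]{Mac}.
\end{enumerate}

\subsection{The series $\gamma_n$ and $a_n$}\label{solve}

Let $Q=e^{iu}$, and let $\phi=2\sin(u/2)\,\gamma_1$. By Lemma \ref{cap},
$\phi$ is an even power series with constant term $1$.

\begin{proposition}\label{solution}
For all $n>0$,
\[
\gamma_n=\frac{(-1)^{n-1}\phi^n}{2\sin(nu/2)},\qquad
a_n=\frac n2\cot\frac{nu}2-\frac{(u\phi)'}{u\phi}.
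\]
\end{proposition}

\begin{proof}
Let $y_n=\gamma_n/t_2=i\gamma_n$. For $v\in H$, write $v(y)$ for the
value of $v$ at $p_n=y_n$. Lemma \ref{cap} says that
$\langle A_1,v\rangle=v(y)$.

Let $v$ be $\hh_d$ or $\ee_d$, with upper signs referring to $\hh_d$.
The multiplication operators $\MM$ and $\Sh_0$ commute and are
self-adjoint. By (S1), $v$ is an eigenvector of $\Sh_0$. Since
$\langle\one,v\rangle=1/d!$, the eigenvalue is
\[
\eta_\pm=d!\,\langle\Sh_0\one,v\rangle=d!\,u^d\,v(y)=i^d+O(u).
\]
In the last step, only the term $p_1^d/d!$ of $v$ contributes at $u=0$.

Apply \eqref{linear} to $v$ and pair with $v$. The left side gives
$\eta_\pm'$, since $v$ does not depend on $u$. The commutator gives
zero. By (S2),
\[
\langle v,p_n\partial_nv\rangle=\langle\partial_nv,\partial_nv\rangle=1
\qquad(1\le n\le d).
\]
As $J$ is adjoint to $\Delta$, (S1) gives
$\langle v,Jv\rangle=\pm\frac12\binom d2$. We obtain
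\begin{equation}\label{scalar}
\frac{\eta_\pm'}{\eta_\pm}=-\sum_{n=1}^da_n\pm\frac i2\binom d2 .
\end{equation}
Subtract the two equations and integrate. Since $\eta_+/\eta_-$ has
constant term $1$,
\begin{equation}\label{ratio}
\hh_d(y)=Q^{\binom d2}\,\ee_d(y)\qquad\text{for all }d .
\end{equation}

Equation \eqref{ratio} involves only $y_1,\dots,y_d$. It is linear in
$y_d$, with coefficient $\big(1+(-1)^dQ^{\binom d2}\big)/d$, which is
nonzero for $d\ge2$. Hence $y_1$ determines every $y_n$. By (S3), the
sequence $x^n/(1-Q^{-n})$ satisfies \eqref{ratio} for any $x$, and its
first term is $y_1$ when $x=-Q^{-1/2}\phi$. Therefore
\begin{equation}\label{yn}
y_n=\frac{(-Q^{-1/2}\phi)^n}{1-Q^{-n}}
=i\,\frac{(-1)^{n-1}\phi^n}{2\sin(nu/2)},
\end{equation}
which is the first formula. By (S3) again,
\[
\eta_+=d!\;Q^{\frac12\binom d2}\prod_{n=1}^d\frac{iu\phi}{2\sin(nu/2)} .
\]
Substitution in \eqref{scalar}, for $d=1,2,\dots$, gives the second
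formula.
\end{proof}

We return to general $t_1$ and $t_2$. The series $\phi$ cancels from
$a_n-a_1$, and $\sum_np_n\partial_n=d$ on $H$. Lemma \ref{shape} thus
has the following consequence, which includes \eqref{dd2}.

\begin{cor}\label{D}
Multiplication by $v_2$ is the operator $\DD$.
\end{cor}

\subsection{The degree 1 case}\label{degone}

The next lemma is equivalent to the degree 1 case of the multiple cover
formula \cite[Theorem 3]{FP1}. Because of Proposition \ref{solution},
we need only the scaling step in the proof of that formula, and not the
values of the Hodge integrals.

\begin{lemma}\label{phi}
We have $\phi=1$. Hence $A_1=C_1$.
\end{lemma}

\begin{proof}
Let $N_{h,n}\in\Q$ be the integral of
$e\big(R^1\pi_*f^*(\OO(-1)\oplus\OO(-1))\big)$ over the virtual class of
the space $\Mb_h(\PP^1,n)$ of connected stable maps. By \eqref{tqft} and
Lemma \ref{cap},
\[
\GW(0\,|\,{-1},-1)=\langle A_1,A_2\rangle
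=\sum_{\mu\vdash d}\frac1{\zz(\mu)}\prod_j\gamma_{\mu_j}^2 .
\]
The connected series is therefore
\begin{equation}\label{conifold}
\sum_hN_{h,n}u^{2h-2}=\frac{\gamma_n^2}{n}
=\frac{\phi^{2n}}{4n\sin^2(nu/2)}.
\end{equation}

Now apply virtual localization \cite{GP} for the rotation. Give the two
summands the weights $(0,s)$ and $(-s,0)$ at $(0,\infty)$. At a vertex
of valence $m$ in a localization graph, a summand of weight $w$
contributes $w^{m-1}\Lambda(w)$. Each fixed point carries a weight $0$,
so only graphs with a single edge contribute. They parameterize the map
$z\mapsto z^n$ with contracted curves attached over $0$ and $\infty$.
Attaching a curve of genus $j>0$ multiplies the contribution by
\[
\int_{\Mb_{j,1}}
\frac{\Lambda(s)\Lambda(-s)\Lambda(0)}{(\pm s/n)(\pm s/n-\psi)}
=n^{2j}\int_{\Mb_{j,1}}\lambda_j\psi^{2j-2},
\]
by Mumford's relation. As $N_{0,1}=1$, we conclude
$N_{h,n}=n^{2h}N_{0,n}N_{h,1}$.

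For $n=2$, comparison with \eqref{conifold} gives
$\phi(u)^4=\phi(2u)^2$. Suppose $\phi=1+cu^m+\cdots$ with $m>0$ and
$c\neq0$. Then $4c=2^{m+1}c$, so $m=1$. This is impossible, since $\phi$
is even.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By \eqref{tqft}, Corollary \ref{D}, and Lemma \ref{phi}, it only remains
to show that the vectors $\DD^n\one$, for $0\le n<\dim H$, are linearly
independent.

In the basis $p_\mu$, the entries of $\DD$ are polynomial in $t_1$ and
$t_2$. At $t_2=0$ the matrix is triangular, since $\Delta$ increases
length. The diagonal entry at $\mu$ is
\[
\frac{t_1}2\Big(\sum_j\mu_j^2\cot\frac{\mu_ju}2-d\cot\frac u2\Big).
\]
Every odd power of $u$ occurs in $\cot(u/2)$. The entry therefore
determines $\sum_j\mu_j^{2m+1}$ for all $m\geq 1$, and these sums
determine $\mu$. So the discriminant of the characteristic polynomial of
$\DD$ is nonzero at $t_2=0$, and hence nonzero in $K$.

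The minimal polynomial of $\DD$ thus has degree $\dim H$. Since $\DD$ is
a multiplication operator, $P(\DD)\one=0$ implies $P(\DD)=0$. The
independence follows. \qed

\section{Corollaries}\label{cors}

\subsection{Rationality}

\begin{cor}[{\cite[Theorem 6.4]{BP}}]
Let $m=d(2-2g+k_1+k_2)$ and $q=-e^{iu}$. Then
\[
(-i)^{m-\delta}\,e^{imu/2}\;\GW(g\,|\,k_1,k_2)_{\bmu}\in\Q(t_1,t_2,q).
\]
\end{cor}

\begin{proof}
Adjoin $i$ to $K$. Let $F=\Q(t_1,t_2,q)$, and let $H_F$ be the $F$-span
of the vectors $\widehat v_\mu=i^{d-l(\mu)}v_\mu$. The bilinear form is
$F$-valued on $H_F$. The operator $i\DD$ preserves $H_F$, because
$i\cot(nu/2)\in F$ and because $\Delta$ and $J$ change length by one. By
Theorem \ref{main}(a), the powers of $iv_2$ span $H_F$. So $H_F$ is an
$F$-algebra, and it contains $G$.

Since $1/(2\sin(nu/2))=iQ^{n/2}/(Q^n-1)$, the vectors
$\widehat C_j=i^dQ^{-d/2}C_j$ lie in $H_F$. They are not zero divisors,
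so their inverses also lie in the finite dimensional algebra $H_F$. The
series in the statement equals
\[
q^{d(1-g)}\big\langle\one,\ G^g*\widehat C_1^{-k_1}*\widehat C_2^{-k_2}
*\widehat v_{\mu^1}*\dots*\widehat v_{\mu^r}\big\rangle\in F.\qedhere
\]
\end{proof}

\subsection{The anti-diagonal action}

Let $\dim\rho$ be the dimension of the representation of $S_d$ indexed
by $\rho$, and let $h(\square)$ denote hook length. Define
\[
\theta_\rho=\frac{\dim\rho}{d!},\qquad
\Pi_\rho=\prod_{\square\in\rho}2\sin\frac{h(\square)u}2 .
\]

\begin{cor}[{\cite[Theorem 7.1]{BP}}]
If $t_1+t_2=0$, the absolute series of degree $d$ is
\[
\GW(g\,|\,k_1,k_2)=t_1^{d(g-1-k_1)}t_2^{d(g-1-k_2)}
\sum_{\rho\vdash d}\theta_\rho^{2-2g}\,(\theta_\rho\Pi_\rho)^{k_1+k_2}\,
Q^{\ct(\rho)(k_1-k_2)/2}.
\]
\end{cor}

\begin{proof}
By homogeneity, we may assume \eqref{special}. In level $(0,0)$,
Mumford's relation then gives $I=1$. Only $b=0$ contributes, and the
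invariants are Hurwitz numbers. Hence $H$ is the center of the group
algebra of $S_d$, with $v_\mu$ the sum of the conjugacy class $\mu$. The
primitive idempotents are $\epsilon_\rho=\theta_\rho\sch_\rho$. We have
\[
\langle\one,\epsilon_\rho\rangle=\theta_\rho^2,\qquad
G=\sum_\rho\theta_\rho^{-2}\epsilon_\rho,\qquad
C_1=\sum_\rho\theta_\rho^{-1}\sch_\rho(y)\,\epsilon_\rho,
\]
and $C_2$ is obtained by replacing each $y_n$ by $-y_n$. By \eqref{yn}
and the hook formula \cite[I.3, Example 2]{Mac},
\[
\sch_\rho(y)=\frac{i^dQ^{\ct(\rho)/2}}{\Pi_\rho},\qquad
\sch_\rho(-y)=(-1)^d\sch_{\rho^t}(y)=\frac{(-i)^dQ^{-\ct(\rho)/2}}{\Pi_\rho},
\]
where $\rho^t$ is the conjugate partition. Substitute in Theorem
\ref{main}(b) and replace $\rho$ by $\rho^t$.
\end{proof}

\end{document}
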